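\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\DCoh}{D^b_{coh}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Non-existence of phantoms on surfaces with a smooth anti-canonical divisor: a proof by Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

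\begin{abstract}
We give a short, self-contained proof that a smooth complex projective surface with a smooth anti-canonical divisor carries no phantom. The spherical functors of the earlier approach are replaced by a count of dimensions of Ext groups.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero admissible subcategory of the derived category of a smooth projective variety is called a \emph{phantom} when its Grothendieck group and Hochschild homology are both zero. Such categories were first found on products of surfaces of general type \cite{GO13} and on determinantal Barlow surfaces \cite{BBKS15}. Krah \cite{K24} later found one on a rational surface, the plane blown up at ten general points.

In the other direction, Pirozhkov \cite{P23} ruled out phantoms on del Pezzo surfaces. Borisov and Kemboi \cite[Thm.~1.1]{BK24} ruled them out on every surface $X$ with a smooth anti-canonical divisor $E$ for which $\Pic(X)\to\Pic(E)$ is injective. Ma, Xiong and Yang \cite[App.~B]{MXY25} then removed the injectivity assumption, by combining the strategy of \cite{BK24} with further results of Pirozhkov. This note gives an elementary proof of the theorem of Borisov and Kemboi, in this stronger form.

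\begin{thm}[Theorem \ref{T:main}]\label{T:intro}
If a smooth complex projective surface $X$ has a smooth divisor $E\in|-K_X|$, then $\DCoh(X)$ contains no phantom.
\end{thm}

\begin{rem}
The theorem applies to the blowup of $\bP^2$ at any finite set of points of a smooth cubic, with $E$ the strict transform of the cubic. We do not assume that $X$ is rational or that $E$ is connected.
\end{rem}

The proof in \cite{BK24} attaches an autoequivalence of $\DCoh(E)$ to a phantom and shows that it is the identity. Constructing it takes Fourier--Mukai kernels for projection functors \cite{K11} and the theory of spherical DG functors \cite{A16,AL17}. Identifying it takes the classification of spherical objects on $E$ \cite{BuK06}, a recognition result for Fourier--Mukai transforms \cite{HVdB07}, and lemmas on supports from \cite{P23}. We quote none of these results and construct no autoequivalence. Our observation is that the estimate
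\[
\dim\Ext^*_E(B|_E,B|_E)\le 2\dim\Ext^*_X(B,B),
\]
which is immediate from Serre duality for any $B\in\DCoh(X)$, already contains what is needed. Together with long exact sequences, it gives a dichotomy (Proposition \ref{P:dichotomy}) from which the theorem follows in a few lines.

Several ideas come from earlier work. Projecting a sheaf on $E$ to the subcategory and restricting the result back to $E$ is Pirozhkov's method \cite{P23}, which builds on Addington \cite{A16}. The choice of test sheaves (a very general point of $E$, then the structure sheaf), the use of their $K$-theory classes, and the order of the three steps in Section \ref{S:main} are due to Borisov and Kemboi. Lemma \ref{L:split} is a form of the splitting argument of Kawatani and Okawa \cite{KO15}, and Lemma \ref{L:count} is in the spirit of Mukai's estimates for Ext groups on K3 surfaces \cite{M87}.

Section \ref{S:prelims} fixes notation and establishes the dichotomy. Section \ref{S:main} deduces Theorem \ref{T:intro}.

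\section{Preliminaries}\label{S:prelims}

Throughout, $X$ is a smooth complex projective surface and $j:E\hookrightarrow X$ is a smooth anti-canonical divisor. Thus $\omega_X\cong\cO_X(-E)$ and, by adjunction, $\omega_E\cong\cO_E$. In particular, each component of $E$ has genus one. All functors are derived. For two objects $P,Q$, both on $X$ or both on $E$, we write
\[
\Ext^*(P,Q)=\bigoplus_i\Hom(P,Q[i]),\qquad e(P,Q)=\dim\Ext^*(P,Q).
\]
Note that $e$ is the total dimension, taken without signs.

We use two standard facts about supports; see \cite[Ch.~3]{H06}. A closed point $x$ lies in $\Supp(P)$ if and only if $\Ext^*(P,\cO_x)\ne0$, and hence $\Supp(j^*P)=\Supp(P)\cap E$. An object whose support is a disjoint union of two closed sets is a direct sum of objects supported on these sets.

\subsection{Phantoms and projections}

\begin{defn}
A strictly full triangulated subcategory $\cB\subset\DCoh(X)$ is \emph{admissible} if its inclusion has adjoints on both sides. It is a \emph{phantom} if moreover $\cB\neq0$, while $K_0(\cB)=0$ and $HH_\bullet(\cB)=0$.
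\end{defn}

For the rest of this section, fix an admissible subcategory $\cB$ with $K_0(\cB)=0$. Let $\cA$ consist of the objects $a$ with $\Ext^*(b,a)=0$ for all $b\in\cB$. Every $G\in\DCoh(X)$ sits in a distinguished triangle
\[
B_G\to G\to A_G\to B_G[1],\qquad B_G\in\cB,\quad A_G\in\cA,
\]
and the first arrow induces isomorphisms
\begin{equation}\label{eq:proj}
\Ext^*(b,B_G)\xrightarrow{\ \sim\ }\Ext^*(b,G)\qquad\text{for all }b\in\cB.
\end{equation}
The category $\cB$ is the left orthogonal of $\cA$, so it is closed under direct summands. When $G=\cO_x$ is a skyscraper sheaf, we write $B_x$ and $A_x$.

\begin{lem}\label{L:split}
Let $x\in X$. If $\omega_X$ is trivial on a Zariski open set $U$ containing $\Supp(B_x)$, then no object of $\cB$ has $x$ in its support.
\end{lem}

\begin{proof}
The objects $B_x$ and $B_x\otimes\omega_X$ are the pushforwards of their restrictions to $U$, so they are isomorphic. By Serre duality,
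\[
\Hom(A_x,B_x[1])\cong\Hom(A_x,B_x\otimes\omega_X[1])\cong\Hom(B_x,A_x[1])^\vee=0.
\]
Hence $\cO_x\cong B_x\oplus A_x$. The object $\cO_x$ is indecomposable, and it is not in $\cB$ because $\chi(\cO_x)=1$. So $B_x=0$, and \eqref{eq:proj} gives $\Ext^*(b,\cO_x)=0$ for all $b\in\cB$.
\end{proof}

\subsection{Very general points}

\begin{lem}\label{L:point}
Each component $D$ of $E$ contains a point $p$ such that no curve $\Gamma\subset X$ has $\Gamma\cap E=\{p\}$.
\end{lem}

\begin{proof}
Regard $\Pic(D)$ as a direct factor of $\Pic(E)$, and let $\Lambda$ be its intersection with the image of $\Pic(X)$. If $\Gamma\cap E=\{p\}$, then $\cO_D(mp)\in\Lambda$ for some $m>0$. For each $m>0$ the map $p\mapsto\cO_D(mp)$ has finite fibres, so it suffices to show that $\Lambda$ is countable. This is clear for rational $X$, where $\Pic(X)$ is countable.

In general, $\Pic(X)/\Pic^0(X)$ is countable, so it suffices that the image of $\Pic^0(X)$ in $\Pic^0(E)$ meet $\Pic^0(D)$ in a finite set. We check that the tangent spaces of these two abelian subvarieties meet in zero. The connecting map $H^1(\cO_E)\to H^2(\omega_X)$ kills the image of $H^1(\cO_X)$. It is injective on $H^1(\cO_D)$, where it is Serre dual to the isomorphism $H^0(\cO_X)\to H^0(\cO_D)$.
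\end{proof}

\subsection{Restriction to the anti-canonical divisor}

\begin{lem}\label{L:count}
Let $M\xrightarrow{\varepsilon}F\to C\xrightarrow{\delta}M[1]$ be a distinguished triangle in $\DCoh(E)$. If $\varepsilon_*:\Ext^*(M,M)\to\Ext^*(M,F)$ is surjective, then
\[
e(C,C)=e(F,F)+e(M,M)-2e(M,F).
\]
\end{lem}

\begin{proof}
Composing with $\varepsilon$ horizontally and with $\delta$ vertically gives a commutative square
\[
\begin{tikzcd}
\Ext^*(F,C)\arrow[r,"\rho"]\arrow[d,"\sigma"'] & \Ext^*(M,C)\arrow[d,hook]\\
\Ext^*(F,M[1])\arrow[r,hook] & \Ext^*(M,M[1]).
\end{tikzcd}
\]
Since $\varepsilon_*$ is surjective, the long exact sequence for $\Ext^*(M,-)$ shows that the right arrow is injective and that $e(M,C)=e(M,M)-e(M,F)$. By Serre duality on $E$, the bottom arrow is the transpose of $\varepsilon_*$. So it is injective too, and $e(F,M)=e(M,F)$.

Therefore $\rho$ and $\sigma$ have the same kernel, and so the same rank $r$. The long exact sequences for $\Ext^*(-,C)$ and $\Ext^*(F,-)$ give
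\[
e(C,C)=e(F,C)+e(M,C)-2r,\qquad e(F,F)=e(F,C)+e(F,M)-2r.
\]
Subtract the second equation from the first.
\end{proof}

\begin{prop}\label{P:dichotomy}
Let $F$ be either $\cO_p$ for a point $p\in E$, or $\cO_D$ for a component $D$ of $E$, and put $B=B_{j_*F}$. Then either $B=0$, or $j^*B\cong F\oplus F[k]$ for some odd integer $k$.
\end{prop}

\begin{proof}
Put $M=j^*B$, let $\varepsilon:M\to F$ be adjoint to $B\to j_*F$, and let $C$ be the cone of $\varepsilon$. Under the adjunction $\Ext^*(M,F)\cong\Ext^*(B,j_*F)$, the composite
\[
\Ext^*(B,B)\xrightarrow{\ j^*\ }\Ext^*(M,M)\xrightarrow{\ \varepsilon_*\ }\Ext^*(M,F)
\]
becomes the isomorphism \eqref{eq:proj}. So $\varepsilon_*$ is surjective and $e(M,F)=e(B,B)$. The triangle $B\otimes\omega_X\to B\to j_*M$ and Serre duality on $X$ give
\[
e(M,M)=e(B,j_*M)\le e(B,B)+e(B,B\otimes\omega_X)=2e(B,B).
\]
Lemma \ref{L:count} now yields $e(C,C)\le e(F,F)=2$.

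Since $K_0(\cB)=0$, we have $[C]=[F]\neq0$ in $K_0(E)$. Like every object on a smooth projective curve, $C$ is a direct sum of shifts of vector bundles and torsion sheaves, each living on a single component \cite[Cor.~3.15]{H06}. Every nonzero summand contributes at least $2$ to $e(C,C)$, since its $\Ext^1$ with itself is dual to its space of endomorphisms. So there is just one summand, say $C=G[n]$.

If $F=\cO_D$, comparing ranks shows that $n$ is even and $G$ is a line bundle on $D$. If $F=\cO_p$, comparing ranks and Euler characteristics shows that $n$ is even and $G=\cO_q$ for some $q\in E$. In both cases, comparing determinants gives $G\cong F$.

As $n$ is even, $\Hom(F,F[n])$ is $\bC$ for $n=0$ and vanishes otherwise. So the map $F\to C$ is an isomorphism or zero. If it is an isomorphism, then $M=0$, so $e(B,B)=e(M,F)=0$ and $B=0$. If it is zero, then $M\cong F\oplus F[n-1]$.
\end{proof}

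\section{Main result}\label{S:main}

\begin{thm}\label{T:main}
If a smooth complex projective surface $X$ has a smooth divisor $E\in|-K_X|$, then every admissible subcategory $\cB\subset\DCoh(X)$ with $K_0(\cB)=0$ is zero. In particular, $\DCoh(X)$ contains no phantom.
\end{thm}

\begin{proof}
Let $D$ be a component of $E$, and choose $p\in D$ as in Lemma \ref{L:point}. We show that all objects of $\cB$ vanish at $p$, then along $D$, and then everywhere.

\smallskip
{\bf Step 1.} By Proposition \ref{P:dichotomy} for $F=\cO_p$, we have $\Supp(B_p)\cap E\subset\{p\}$. By the choice of $p$, no curve through $p$ lies in $\Supp(B_p)$. Hence $B_p=B'\oplus B''$ with $\Supp(B')\subset\{p\}$ and $p\notin\Supp(B'')$. By \eqref{eq:proj},
\[
\Hom(B'',B_p)\cong\Hom(B'',\cO_p)=0,
\]
so $B''=0$. Since $\omega_X$ is trivial near $p$, Lemma \ref{L:split} shows that no object of $\cB$ has $p$ in its support.

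\smallskip
{\bf Step 2.} Apply Proposition \ref{P:dichotomy} to $F=\cO_D$. The second alternative would put $p$ in the support of an object of $\cB$, so $B_{j_*\cO_D}=0$. By \eqref{eq:proj} and adjunction, $\Ext^*_D(b|_D,\cO_D)=0$ for every $b\in\cB$. The object $b|_D$ vanishes at $p$, so it is a direct sum of shifts of torsion sheaves. A nonzero torsion sheaf $T$ on $D$ has $\Ext^1_D(T,\cO_D)\cong H^0(T)^\vee\ne0$. Therefore $b|_D=0$.

\smallskip
{\bf Step 3.} Since $D$ was arbitrary, all objects of $\cB$ are supported in $X\setminus E$, where $\omega_X$ is trivial. So Lemma \ref{L:split} applies to every $x\in X$. Every object of $\cB$ thus has empty support, and $\cB=0$.
\end{proof}

\end{document}
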